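\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
\Large\textbf{Complete classification of Liouvillian solutions in the Hess -- Sretensky case of the problem of motion of a gyrostat with a fixed point.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The invariant relation discovered by W.~Hess~\cite{Hess} in 1890 reduces the motion of a heavy rigid body with a fixed point to an elliptic quadrature and, as P.~A.~Nekrasov~\cite{Nekrasov} showed, one linear equation of the second order. S.~A.~Chaplygin~\cite{Chaplygin} found a similar relation for a body in an ideal fluid, L.~N.~Sretensky~\cite{Sretensky} found one for a heavy gyrostat, and A.~A.~Kosov~\cite{Kosov} described its analogues under gyroscopic forces.

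For the heavy rigid body, B.~S.~Bardin and A.~S.~Kuleshov~\cite{BK} used the Kovacic algorithm~\cite{Kovacic} to decide when this linear equation has Liouvillian solutions. A.~S.~Kuleshov and A.~D.~Skripkin applied the algorithm to the gyrostat~\cite{KS} (see also~\cite{KS2,Skripkin}; our comparisons refer to the text of~\cite{KS}). They assume that the singular points are pairwise distinct. Without gyroscopic forces they obtain a criterion. With gyroscopic forces they obtain a sufficient condition: one candidate for a solution of type~2 is tested, and type~3 is not examined.

Here the problem is solved for all values of the parameters and of the first integrals. We prove that the sufficient condition of~\cite{KS} is also necessary when the polynomial governing the nutation has simple roots. When it has a multiple root, there is an infinite series of further Liouvillian cases, which we describe completely. We then add a quadratic potential. In particular, we show that Chaplygin's case is integrable by quadratures on its whole invariant manifold exactly when a certain combination of the parameters is an odd integer.
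\end{abstract}

\section{Problem formulation. Equations of motion and their first integrals.}

Consider a gyrostat satisfying the Hess -- Sretensky conditions and moving under gravity and the gyroscopic forces of~\cite{Kosov,KS}. We use Kharlamov's special axes, the first of which passes through the center of mass. Let $(s,\nu_2,\nu_3)$ be the vertical unit vector, and let $y,z$ be the second and third components of the dimensionless angular momentum. The equations on the invariant manifold, derived in~\cite{KS}, are the case $b=\kappa=0$ of the system
\begin{equation}\label{sys}
\begin{gathered}
\dot y=(\delta y+a-g')z+U'\nu_3,\qquad \dot z=-(\delta y+a-g')y-U'\nu_2,\\
\dot s=z\nu_2-y\nu_3,\quad \dot\nu_2=(\delta y+a)\nu_3-sz,\quad \dot\nu_3=-(\delta y+a)\nu_2+sy,
\end{gathered}
\end{equation}
\[
a=A+bs,\qquad g=Bs+\tfrac12Qs^2,\qquad U=\Gamma s+\tfrac12\kappa s^2 .
\]
A prime denotes $d/ds$, and all parameters are real. The constants $A,B$ describe the gyrostatic momentum, $Q$ the gyroscopic forces and $\Gamma$ the weight. The three problems of~\cite{KS} are $(Q,\Gamma)=(0,1)$, $(Q,1)$ and $(1,0)$. The parameter $\delta$ is called $d_1$ there. Since $\delta=0$ is the Lagrange case, \emph{we always assume $\delta\neq0$}.

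The parameters $\kappa$ and $b$ are needed only in Sections~8 and~9. The first adds a quadratic potential, whose moment is orthogonal to the first axis and so preserves the invariant relation. The second allows us to include Chaplygin's case.

The energy, area and geometrical integrals are
\begin{equation}\label{int}
y^2+z^2=X=2(h-U),\quad y\nu_2+z\nu_3=m=p-g,\quad \nu_2^2+\nu_3^2=Y=1-s^2 .
\end{equation}
They imply
\begin{equation}\label{F}
\dot s^2=F(s)=XY-m^2 .
\end{equation}
We call a level $(h,p)$ \emph{admissible} if $F>0$ somewhere in $(-1,1)$. On any other level $s$ is constant along real motions and the integration is elementary. Only admissible levels are considered below.

Three symmetries will be used. Reversing the vertical changes the signs of $\Gamma,Q,b,p$. Rescaling time multiplies $y,z,A,B,Q,b,p$ by any real nonzero factor, and $\Gamma,\kappa,h$ by its square. Finally, the \emph{time reversal} $(z,\nu_3,t)\mapsto(-z,-\nu_3,-t)$ preserves the system and the level.

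\section{Transformation to the Riccati equation.}

Put $\zeta,\zeta^*=y\pm iz$, $\ \eta,\eta^*=\nu_2\pm i\nu_3$ and $W,W^*=m\pm i\dot s$. Then $\zeta\eta^*=W$, $\zeta^*\eta=W^*$ and $WW^*=XY$, so
\begin{equation}\label{param}
\zeta=W\eta/Y,\qquad \zeta^*=W^*/\eta,\qquad \eta^*=Y/\eta .
\end{equation}
The system~\eqref{sys} gives
\begin{equation}\label{compl}
\dot\zeta=-i(\delta y+a-g')\zeta-iU'\eta,\qquad \dot\eta=-i(\delta y+a)\eta+is\zeta .
\end{equation}
Hence on a fixed level it is equivalent to~\eqref{F} and the Riccati equation
\begin{equation}\label{Ric}
\dot\eta=-\frac{i\delta}{2}\Bigl(\frac WY\eta^2+W^*\Bigr)+i\Bigl(\frac{sW}{Y}-a\Bigr)\eta .
\end{equation}
Since $\eta/\zeta=W^*/X$, an equivalent form is
\begin{equation}\label{zeta}
\frac{\dot\zeta}{\zeta}=\frac{\dot X}{2X}-i(\delta y+\Psi),\qquad \Psi=a-g'+\frac{U'm}{X}.
\end{equation}

In every case below $F$ is not a square. Let $\mathcal C$ be the compact Riemann surface of~\eqref{F}, and let $K=\mathbb C(s,\dot s)$ be its function field.

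\begin{Def}
A level is Liouvillian if the solutions of~\eqref{Ric} are Liouvillian over $K$. $\Box$
\end{Def}

The Riccati equations of~\cite{KS} are written for $\tan(\varphi/2)$, where $\zeta=\sqrt X e^{i\varphi}$. This is a fractional linear function of $\eta$ with algebraic coefficients. So a level is Liouvillian exactly when the corresponding linear equation of~\cite{KS} has Liouvillian solutions. We use the following classical result (\cite[\S1]{Kovacic}, \cite[\S\S1.5, 4.3]{PS}).

\begin{thm}\label{classical}
The solutions of a Riccati equation over $K$ are Liouvillian if and only if one of them is algebraic over $K$. In that case either some solution has degree at most $2$ over $K$, or the projective Galois group, which contains the monodromy group, is $A_4$, $S_4$ or $A_5$. $\Box$
\end{thm}

\section{Description of the method of residues.}

Our tool is a form of the Fuchs relation, on which Step~2 of the Kovacic algorithm also rests. We apply it to the mechanical variables, so that no apparent singularities arise and algebraic solutions of all degrees are treated together.

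Let $\eta$ be an algebraic solution of~\eqref{Ric}, and let $S$ be the compact Riemann surface of $K(\eta)$. Consider on $S$ the meromorphic differential
\[
\sigma=-\delta z\,dt=\frac{i\delta}{2}(\zeta-\zeta^*)\,dt,\qquad dt=\frac{ds}{\dot s}.
\]
It is invariant under time reversal, and the sum of its residues is zero. We call a point \emph{ordinary} if $s$ is finite there and is not a multiple root of $F$.

\begin{lem}\label{ordinary}
All solutions of~\eqref{Ric} are meromorphic at ordinary points of $\mathcal C$. The residue of $\sigma$ at an ordinary point is a nonnegative integer, and it is positive if $y$ has a pole there. $\Box$
\end{lem}

Indeed, $t$ is a local coordinate on $\mathcal C$ at such a point. Define $\rho\neq0$ by $\dot\rho=-\delta\,\rho z$. From~\eqref{sys} and~\eqref{int},
\[
\begin{aligned}
(\rho y)^{\cdot}&=(a-g')\rho z+U'\rho\nu_3, &(\rho z)^{\cdot}&=-\delta X\rho-(a-g')\rho y-U'\rho\nu_2,\\
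(\rho\nu_2)^{\cdot}&=-\delta\dot s\rho+a\rho\nu_3-s\rho z, &(\rho\nu_3)^{\cdot}&=-\delta m\rho-a\rho\nu_2+s\rho y .
\end{aligned}
\]
This is a linear system with holomorphic coefficients, so $\rho,\rho y,\rho z,\rho\nu_2,\rho\nu_3$ are holomorphic. Since $\sigma=d\rho/\rho$, the lemma follows.

\begin{lem}\label{linear}
If
\begin{equation}\label{pend}
m=cX\ \text{ for a constant }c,\qquad g'\equiv2a,
\end{equation}
then there is an algebraic solution with $y=0$. Conversely, let $F$ have simple roots and degree $3$ or $4$, let $X$ be nonconstant, and let $\deg m\le\deg X$. If some solution has $y\in\mathbb C[s]$ with $\deg y\le1$, then~\eqref{pend} holds. $\Box$
\end{lem}

Indeed, $m=cX$ gives $g'=2cU'$ and $\Psi=a-g'/2$. Under~\eqref{pend}, therefore, $\zeta=i\sqrt X$ solves~\eqref{zeta}. For the converse, \eqref{zeta} gives $\dot y-y\dot X/(2X)=(\delta y+\Psi)z$, whence
\[
\Bigl(y'-\frac{X'}{2X}y\Bigr)^2F=(X-y^2)(\delta y+\Psi)^2 .
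\]
If the two sides were nonzero, the left would have odd order at three or more finite points and the right at no more than two. So $y^2/X$ is constant. Then $\zeta^2/X$ is constant, and $\delta y+\Psi=0$ by~\eqref{zeta}. Thus $X'm/X$ is a polynomial, and $m$ vanishes at every root of $X$. A double root of $X$ would then be a multiple root of $F$. Hence $X$ has simple roots, which forces $y=0$ and $m=cX$. Finally, $\Psi=0$ gives $g'=2a$.

\section{Motion of a heavy gyrostat.}

Let $b=\kappa=Q=0$ and, without loss of generality, $\Gamma>0$. Conditions~\eqref{pend} become
\begin{equation}\label{heavy}
B=2A,\qquad \Gamma p=Bh .
\end{equation}
They are sufficient by Lemma~\ref{linear}. To prove necessity, suppose that an algebraic solution exists.

The polynomial $F$ is cubic. Take $t=0$ at the point at infinity of $\mathcal C$. There $s=2/(\Gamma t^2)+O(1)$, $X=-4/t^2+O(1)$ and $\Psi=O(1)$. Since $2y=\zeta+X/\zeta$, the Puiseux series $e=t\zeta$ satisfies
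\[
t\dot e=-\frac{i\delta}{2}(e^2-4)+O(t)\,e+O(t^2).
\]
It is bounded, because otherwise nothing could balance $e^2$. So $e\to\pm2$. A leading term $t^r$ of $e\mp2$ with $0<r<1$ would require $r=\mp2i\delta$, which is impossible. Therefore $\zeta=\pm2/t+O(1)$ and $\zeta^*=\mp2/t+O(1)$. Thus at every point of $S$ over infinity, $y$ is bounded and the residue of $\sigma$ is purely imaginary.

Let the roots of $F$ be simple. Taking real parts in the residue theorem, we see that all residues at ordinary points vanish. By Lemma~\ref{ordinary}, $y$ has no poles on $S$ and is constant. Lemma~\ref{linear} gives~\eqref{heavy}.

Now let $F=2\Gamma(s-s_0)^2(s-s_1)$. Admissibility gives $s_1<1$, and $F(1)=-m(1)^2\le0$ then forces $s_0=1$. Hence $m(1)=X(1)=0$, that is, $p=B$ and $h=\Gamma$. So $\Gamma p=Bh$, and $\Psi=A-B/2$ is a real constant. Suppose that $\Psi\ne0$.

At a point of $S$ over $s=1$ let $\ord X=2r>0$. There $\dot X/(2X)\to\lambda$, where $\lambda^2=\Gamma(1-s_1)/2>0$, and $dt$ has a simple pole with residue $r/\lambda$. By~\eqref{zeta}, $y$ has a finite limit $y_0$, and
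\[
\delta y_0+\Psi=i\lambda\bigl(r^{-1}\ord\zeta-1\bigr).
\]
Since $\zeta+\zeta^*=2y$ and $\zeta\zeta^*\to0$, both $\zeta$ and $\zeta^*$ are bounded. They cannot both vanish, for then $y_0=0$ and $\Psi$ would be purely imaginary. So either $\ord\zeta=0$ and $iz\to y_0$, or $\ord\zeta=2r$ and $iz\to-y_0$. The residue of $\sigma$ is accordingly $r(1\mp i\Psi/\lambda)$. Its real part is positive, which contradicts the residue theorem. We have proved the following.

\begin{thm}\label{thmheavy}
Let $b=\kappa=Q=0$ and $\Gamma\neq0$. An admissible level is Liouvillian if and only if~\eqref{heavy} holds. $\Box$
\end{thm}

This is the criterion of~\cite[Theorem~5]{KS}, now free of any assumption on the singular points.

\section{Motion under the action of gyroscopic forces. The case of simple roots.}

Let $b=\kappa=0$, and put
\[
\Delta=AQ-(1+\delta^2)\Gamma,\qquad E=(1+\delta^2)(\delta y+A-B)-\delta Q(\nu_2+\delta s).
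\]
Using $y\nu_3+\dot s=z\nu_2$, we find from~\eqref{sys} that
\[
\dot E=\delta zE-\delta\Delta\,\nu_3 .
\]
By~\eqref{param}, $\eta E$ is a quadratic polynomial in $\eta$ over $K$. Its extreme coefficients are nonzero because $\dot s\notin\mathbb C(s)$. If $\Delta=0$, the relation $E=0$ is invariant, so the roots of this polynomial solve~\eqref{Ric}. Thus \emph{for $\Delta=0$ every level is Liouvillian}. This is the sufficient condition of~\cite[Theorems~9 and~11]{KS}. It includes the free gyrostat $Q=\Gamma=0$.

\begin{lem}\label{infty}
Let $b=\kappa=0$ and $Q\Delta\ne0$. At each of the two points at infinity of $\mathcal C$, equation~\eqref{Ric} has at most one Puiseux series solution. For this solution the residue of $\sigma$ is positive. $\Box$
\end{lem}

Indeed, by time reversal it suffices to consider the point where $\dot s\sim-iQs^2/2$. There $t$ is a local coordinate, $s$ has a simple pole at $t=0$, $W^*\sim-Qs^2$, and
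\[
q=\frac WY=\frac X{W^*}=\frac{2\Gamma}{Qs}+O(s^{-2}).
\]
Since $W^*=qY-2i\dot s$, the function $\xi=\eta+\delta s$ satisfies $\dot\xi=q_0+q_1\xi+q_2\xi^2$ with
\[
\begin{gathered}
q_2=-\frac{i\delta}2q=O(t),\qquad q_1=i\bigl((1+\delta^2)sq-A\bigr)=O(1),\\
q_0=i\delta\Bigl(As-\frac{(1+\delta^2)s^2+1}{2}\,q\Bigr)=\frac{i\delta\Delta}{Q}\,s+O(1).
\end{gathered}
\]
A bounded Puiseux series has $\dot\xi=o(1/t)$ and cannot balance the pole of $q_0$. So $\xi\sim ct^{-r}$ with $r>0$. Dividing the equation by $\xi$ gives $q_2\xi\sim-r/t$, whence $r\ge2$. Then $\frac{i\delta}2\zeta=\frac{i\delta}2q\eta\sim r/t$ and $\zeta^*=W^*/\eta=O(1)$. Therefore $\sigma\sim r\,dt/t$.

If $\xi_1,\xi_2$ are two such solutions, then $D=1/\xi_1-1/\xi_2$ tends to zero. It satisfies $\dot D=-\bigl(q_1+q_0/\xi_1+q_0/\xi_2\bigr)D$, where the coefficient is bounded. So $D=0$, and the lemma is proved.

If $F$ has simple roots, Lemmas~\ref{ordinary} and~\ref{infty} make the sum of the residues of $\sigma$ positive. Hence for $\Delta\neq0$ there is no algebraic solution of any degree.

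\begin{thm}\label{thmsimple}
Let $b=\kappa=0$ and $Q\ne0$. An admissible level on which $F$ has simple roots is Liouvillian if and only if $AQ=(1+\delta^2)\Gamma$. $\Box$
\end{thm}

\section{The case of a multiple root.}

Let $s_0$ be a multiple root of $F$, and put $u=s-s_0$. We first derive a normal form, valid for all $b$ and $\kappa$. It uses the classical passage to axes rotating uniformly about the vertical (see~\cite{Yehia}). For any constant $\Omega$,
\[
N=(\zeta-\Omega\eta)(\zeta^*-\Omega\eta^*)=X-2\Omega m+\Omega^2Y,\qquad YN=F+(m-\Omega Y)^2 .
\]
If $s_0\ne\pm1$, take $\Omega=m(s_0)/Y(s_0)$. If $s_0=\pm1$, then $m(s_0)=X(s_0)=0$, and we take either root, real or complex, of the quadratic equation $N'(s_0)=0$. In both cases
\[
\begin{gathered}
N=ku^2,\qquad m-\Omega Y=u\ell,\qquad F=u^2R,\qquad R=kY-\ell^2,\\
k=\Omega(Q-\Omega)-\kappa,\qquad \ell=\ell_0+(\Omega-Q/2)u .
\end{gathered}
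\]
Here $k\neq0$, since $F$ is not a square. Define $v$ and $\phi$ by $\dot s=uv$ and $\zeta-\Omega\eta=\sqrt k\,ue^{i\phi}$. Then $v^2=R$, and the identity $(\zeta^*-\Omega\eta^*)\eta=u(\ell-iv)$ gives
\[
\sqrt k\,\eta=(\ell-iv)e^{i\phi},\qquad \sqrt k\,y=(ku+\Omega\ell)\cos\phi+\Omega v\sin\phi .
\]
By~\eqref{compl},
\[
(\zeta-\Omega\eta)^{\cdot}=-i(\delta y+a-g'+\Omega s)(\zeta-\Omega\eta)+\tfrac i2N'\eta .
\]
Using $(u\ell)'=2\Omega s-g'$, we obtain $\dot\phi=-\delta y+\Omega s_0-a+Qu/2$. Consequently $\tan(\phi/2)=\psi_1/\psi_2$, where
\begin{equation}\label{L}
2u\psi_1'=\gamma\psi_1+\frac{P_+}{v}\psi_2,\qquad 2u\psi_2'=-\frac{P_-}{v}\psi_1-\gamma\psi_2,
\end{equation}
\[
\gamma=-\frac{\delta\Omega}{\sqrt k},\qquad P_\pm=\Omega s_0-a+\frac Q2u\pm\bigl(\gamma\ell-\delta\sqrt k\,u\bigr).
\]

Now let $b=\kappa=0$ and $Q\Delta\neq0$, and rescale time so that $Q=2$. The quartic $F$ has a negative leading coefficient and takes positive values. So $s_0$ is real and $R$ has two distinct real roots. One of them may be $s_0$, in which case $F$ has a triple root. We have
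\[
R=R_0+R_1u-u^2,\qquad P_\pm=c_\pm+(1\pm\gamma)u,\qquad c_\pm=\Omega s_0-A\pm\gamma\ell_0 .
\]

The system~\eqref{L} is Fuchsian at infinity, with exponents $\pm1/2$. Let $\psi$ be its Frobenius solution of order $u^{-1/2}$. As in Hermite's treatment of the Lam\'e equation, we pass to the products
\[
G^+=\psi_1^2,\qquad G^-=\psi_2^2,\qquad H=\psi_1\psi_2/v .
\]
They satisfy
\begin{equation}\label{sym}
u(G^\pm)'=\pm(\gamma G^\pm+P_\pm H),\qquad 2uRH'+uR'H=P_+G^--P_-G^+ .
\end{equation}
Write $G^\pm=\sum_{j\ge1}G^\pm_ju^{-j}$ and $H=\sum_{j\ge2}H_ju^{-j}$, with all other coefficients zero. Then
\begin{equation}\label{rec}
\begin{aligned}
(j+\gamma)G^+_j+(1+\gamma)H_{j+1}&=-c_+H_j,\\
(j-\gamma)G^-_j-(1-\gamma)H_{j+1}&=c_-H_j,\\
(1+\gamma)G^-_j-(1-\gamma)G^+_j-2jH_{j+1}&=c_-G^+_{j-1}-c_+G^-_{j-1}\\
&\quad-(2j-1)R_1H_j-2(j-1)R_0H_{j-1}.
\end{aligned}
\end{equation}
The determinant of the left-hand side is $-2j(j^2-1)$. For $j=1$ the solution is unique up to a factor, and we normalize it by $(G_1^+,G_1^-,H_2)=(-1,1,1)$. All further coefficients are then explicit polynomials in $\gamma,c_\pm,R_0,R_1$.

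If the three series terminate, $\psi_1/\psi_2=vH/G^-$ is algebraic and the level is Liouvillian.

Conversely, let an algebraic solution exist. The function $\tau=v^{-1}\tan(\phi/2)$ satisfies the equation
\[
2uR\tau'+uR'\tau=P_++2\gamma R\tau+P_-R\tau^2
\]
over $\mathbb C(u)$. By Lemma~\ref{infty}, all its branches at infinity coincide with $H/G^-$. So $\tau\in\mathbb C(u)$, and the logarithmic derivatives
\[
\frac{(G^+)'}{G^+}=\frac1u\Bigl(\gamma+\frac{P_+}{R\tau}\Bigr),\qquad \frac{(G^-)'}{G^-}=-\frac1u(\gamma+P_-\tau)
\]
are rational. Away from $u=0,\infty$ the functions $\psi_1,\psi_2$ are holomorphic on $\mathcal C$, since $du/v$ is holomorphic there. The poles of the logarithmic derivatives at such points are therefore simple, with positive integer residues in the variable $u$.

At $u=0$ the polynomial $R$ has at most a simple zero, so $\tau$ or $1/(R\tau)$ is bounded. Hence one logarithmic derivative has at most a simple pole at $u=0$. So does the other, because $G^+/G^-=R\tau^2$ is rational. Thus each of $G^\pm$ is a polynomial times a power of $u$. As $G^\pm\sim\mp1/u$ at infinity, they are polynomials in $1/u$. The same holds for $H=\tau G^-$, because $RH^2=G^+G^-$ and $R$ has simple roots. So the series terminate.

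By~\eqref{rec}, the series have degree at most $n$ in $1/u$ exactly when
\begin{equation}\label{term}
H_{n+1}=0,\qquad c_-G^+_n-c_+G^-_n=2nR_0H_n .
\end{equation}
Here $n\geq2$, as $H_2=1$. For the least such $n$, the vector $(G_n^+,G_n^-,H_n)$ is nonzero. It satisfies the first two equations~\eqref{rec} with $j=n$ and the second equation~\eqref{term}. The determinant $-2n\bigl((n^2-\gamma^2)R_0+c_+c_-\bigr)$ of these three equations must vanish.

\begin{thm}\label{thmmult}
Let $b=\kappa=0$, $Q=2$ and $\Delta\ne0$. An admissible level on which $F$ has a multiple root is Liouvillian if and only if the two polynomial conditions~\eqref{term} hold for some integer $n\ge2$. The least such $n$ satisfies
\begin{equation}\label{quant}
c_+c_-=(\gamma^2-n^2)R_0 .\quad\Box
\end{equation}
\end{thm}

For a double root we have $R_0\neq0$, and~\eqref{quant} leaves at most one value of $n$ to be tested.

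\section{An infinite series of new Liouvillian cases.}

We now show that every $n\ge2$ occurs for real motions with $\Delta\neq0$. Take $\gamma=-1$, $c_+\ne0$ and $c_-=(1-n^2)R_0/c_+$, and put $f_j=-G^+_{j+1}$. The first two equations~\eqref{rec} give
\[
c_+H_{j+1}=jf_j,\qquad (j+1)G_j^-=2H_{j+1}+c_-H_j .
\]
The third becomes
\begin{equation}\label{three}
(j+1)^3f_{j+1}=(2j+1)\Bigl(c_++\frac{j(j+1)}2R_1\Bigr)f_j-j(n^2-j^2)R_0f_{j-1},\qquad f_0=1 .
\end{equation}
The last coefficient vanishes at $j=n$. So if $f_n=0$, all three series terminate.

The function $f_n$ is a polynomial of degree $n$ in $c_+$.
\begin{itemize}
\item If $R_0>0$, it is proportional to the characteristic polynomial of a real Jacobi matrix, and has $n$ distinct real zeros.
\item If $R_0=0$ and $R_1\ne0$, its zeros are $-j(j+1)R_1/2$, $j=0,\dots,n-1$.
\item If $R_1\ne0$ and $R_0$ is small and negative, these simple zeros remain real and distinct.
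\end{itemize}
In each case we choose a real zero $c_+\neq0$. For $R_0=0$ we choose the one with $j=n-1$, so that $f_{n-1}\neq0$. The series then have degree exactly $n$; for $R_0\ne0$ this follows from~\eqref{quant}.

It remains to obtain these data from a gyrostat. Given $\delta$, put $\Omega=2/(1+\delta^2)$ and $\sqrt k=\delta\Omega$. Then $k=\Omega(2-\Omega)$ and $\gamma=-1$. Put also
\[
\ell_1=\Omega-1,\quad \ell_0=\frac{c_--c_+}2,\quad s_0=-\frac{R_1/2+\ell_0\ell_1}{k},\quad A=\Omega s_0-\frac{c_++c_-}2 ,
\]
and $\ell=\ell_0+\ell_1u$. Since $k=1-\ell_1^2$, the identity $kY-\ell^2=R$ reduces to the single condition
\[
k=R_0+\frac{R_1^2}4+\frac1k\Bigl(\ell_0+\frac{\ell_1R_1}2\Bigr)^2 .
\]
The right-hand side is positive. It is homogeneous of degree two under the scaling $(c_\pm,R_1,R_0)\mapsto(\mu c_\pm,\mu R_1,\mu^2R_0)$, which preserves the equation $f_n=0$. So the condition is met for a suitable real $\mu\neq0$.

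The polynomials $m=\Omega Y+u\ell$ and $X=ku^2+2\Omega m-\Omega^2Y$ now have the form~\eqref{int} with $Q=2$ and $\kappa=0$. They define real $p,B,h,\Gamma$. In particular $\Gamma=\Omega(\Omega s_0-\ell_0)$, whence $\Delta=-2c_+\neq0$. The level is admissible, because $R$ takes positive values and $R>0$ implies $Y>0$.

\begin{thm}\label{thmseries}
For every $\delta\ne0$ and every $n\ge2$ there are real parameters with $b=\kappa=0$, $Q=2$, $\Delta\ne0$ and an admissible Liouvillian level on which $n$ is the least index satisfying~\eqref{term}. Such levels occur with asymptotic nutation $(R_0>0)$, with periodic nutation $(R_0<0)$ and with a triple root $(R_0=0)$. $\Box$
\end{thm}

Here is an explicit family with $n=2$. Let $Q=2$, $B^2+r^2=1$, $r\ne0$, and
\[
\Gamma=\frac{2r}\delta,\qquad A=B-\Gamma+\delta r,\qquad 2h=\Gamma^2+r^2,\qquad p=r^2+B\Gamma .
\]
Then $\Delta=2B-3\Gamma$, which is nonzero in general, and $F=(s+B-\Gamma)^2(r^2-s^2)$. Put $v=\sqrt{r^2-s^2}$. Substitution into~\eqref{sys} confirms the algebraic solution
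\[
y=\frac{2s}\delta-r,\quad z=\frac{2v}\delta,\quad \nu_2=\frac{s^2+Bs-r^2}r,\quad \nu_3=\frac{(s+B)v}r,\quad \dot s=(s+B-\Gamma)v .
\]
All other motions on this level follow from it by quadratures.

\section{Motion in a field with a quadratic potential.}

Let $\kappa\ne0$ and $Q^2\neq4\kappa$, let $b$ be arbitrary, and let $F$ have simple roots. Put
\begin{equation}\label{theta}
\beta=\frac Q2-b,\qquad C^2=\frac{Q^2}4-\kappa,\qquad \theta^2=\frac{\beta^2+\delta^2\kappa}{C^2},\qquad \operatorname{Re}\theta\geq0 .
\end{equation}
The curve $\mathcal C$ is elliptic. At its two points at infinity $\dot s\sim iCs^2$, with the two signs of $C$. For $e=\eta/s$, equation~\eqref{Ric} reads
\begin{equation}\label{e}
\frac{\dot s}{s^2}(e+se')=-\frac{i\delta}2\Bigl(\frac WYe^2+\frac{W^*}{s^2}\Bigr)+i\Bigl(\frac WY-\frac as\Bigr)e .
\end{equation}
Its coefficients are holomorphic in $1/s$. Replacing them by their limits gives
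\[
Cse'=\beta e-\frac\delta2(we^2-w^*),\qquad w,w^*=\frac Q2\pm C,\qquad ww^*=\kappa\neq0 .
\]
So a Puiseux solution tends to a finite root $e_0\neq0$ of the right-hand side. The exponent of the linearized equation at $e_0$ is $\lambda=(\beta-\delta we_0)/C$, and $\lambda^2=\theta^2$. By~\eqref{param}, $\zeta\sim we_0s$ and $\zeta^*\sim-w^*s/e_0$. Since $\delta w^*/e_0=\delta we_0-2\beta$, we get
\begin{equation}\label{asym}
y=\frac{\beta}{\delta}s+o(s),\qquad \sigma=-\bigl(\lambda+o(1)\bigr)\frac{ds}s .
\end{equation}
Thus the residue of $\sigma$ is $\lambda$ times the ramification index.

Equation~\eqref{e} is the projectivization of a Fuchsian system with exponent difference $\theta$. If $\theta\notin\mathbb Z$, it has exactly two meromorphic solutions, with $\lambda=\pm\theta$, and its local monodromy has multiplier $\exp(2\pi i\theta)$. If $\theta=0$, the local monodromy is parabolic and nontrivial, because $w\ne0$.

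\emph{Let $\theta=n$ be a positive integer.} Substitute $e=e_0+e_1/s+\cdots$ with $\lambda=-n$ into~\eqref{e}. The $j$-th equation expresses $(n-j)e_j$ through the earlier coefficients. This determines $e_1,\dots,e_{n-1}$. We denote by $\Delta_n$ the right-hand side of the $n$-th equation; it is a polynomial in $A,B,\Gamma,h,p$. By time reversal, it vanishes at both points at infinity or at neither.

If $\Delta_n\ne0$, every Puiseux solution has $\lambda=n$. The residues at infinity are then positive, and by Lemma~\ref{ordinary} no algebraic solution exists.

If $\Delta_n=0$, all solutions are meromorphic at infinity, and hence in the whole $t$-plane. The monodromy is generated by two commuting fractional linear maps, which have a common invariant set of one or two points. The corresponding solution has at most two branches on $\mathcal C$ and is algebraic.

\emph{Let $\theta$ not be a positive rational number with denominator at most $5$.} The local monodromy then has order greater than $5$, which excludes $A_4,S_4,A_5$. On a Liouvillian level, Theorem~\ref{classical} gives a solution of degree at most $2$. Its branches are meromorphic at infinity, since a fractional linear map that exchanges two points has order $2$.

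For degree $2$, the two residues over each point at infinity are $\theta$ and $-\theta$. For degree $1$, the sum of the residues at infinity is $0$ or $\pm2\theta$. This sum is an integer by Lemma~\ref{ordinary}, so it is zero in all cases. Hence $y$ has no poles at ordinary points. By~\eqref{asym}, $y-\beta s/\delta$ is holomorphic on $S$ and thus constant. Lemma~\ref{linear} completes the proof of the following statement.

\begin{thm}\label{thmquad}
Let $\kappa\ne0$ and $Q^2\ne4\kappa$, and consider an admissible level on which $F$ has simple roots.
\begin{enumerate}
\item If $\theta=n$ is a positive integer, the level is Liouvillian if and only if $\Delta_n=0$.
\item If $\theta$ is not a positive rational number with denominator at most $5$, the level is Liouvillian if and only if~\eqref{pend} holds. $\Box$
\end{enumerate}
\end{thm}

\section{The Chaplygin case of the Kirchhoff equations.}

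In Chaplygin's case the Hamiltonian of the Kirchhoff equations is, up to Casimir functions and a time scale (see~\cite{DG}),
\[
\mathcal H=\tfrac12(a_1M_1^2+M_2^2+M_3^2)+\delta M_1M_2+bM_1\nu_1+\tfrac12\kappa\nu_1^2 .
\]
The manifold $M_1=0$ is invariant. With $|\nu|=1$, $y=M_2$, $z=M_3$ and $s=\nu_1$, the equations on it are~\eqref{sys} with $A=B=\Gamma=Q=0$. We keep $Q$ arbitrary, assume $A=B=\Gamma=0$, $\kappa\ne0$, $Q^2\neq4\kappa$, and ask when \emph{every} admissible level is Liouvillian.

If $C^2<0$, then $\kappa>0$ and $\theta^2<0$. On a generic admissible level $F$ has simple roots and~\eqref{pend} fails. Such a level is not Liouvillian, by Theorem~\ref{thmquad}.

Let $C^2>0$. The coefficients of~\eqref{e} are even in $1/s$. So if $\theta=n$ is odd, there is an even formal solution with $\lambda=-n$, and $\Delta_n=0$ for all $h,p$. All levels with simple roots are then Liouvillian.

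The polynomial $F$ is even, with a negative leading coefficient. On an admissible level its only possible multiple root is therefore $s_0=0$. These levels are $p=\Omega$, $2h=\Omega^2$, where $\Omega$ runs through the nonempty interval on which $k=\Omega(Q-\Omega)-\kappa>0$. In~\eqref{L} we then have
\[
R=k-C^2s^2,\qquad P_\pm=q_\pm s,\qquad q_\pm=\beta\mp\frac{\delta(\Omega Q/2-\kappa)}{\sqrt k},\qquad q_+q_-=C^2(\theta^2-\gamma^2).
\]
If $q_+=0$, the system is triangular and hence solvable. Otherwise the substitution $Cs=\sqrt k\sin\chi$, $v=\sqrt k\cos\chi$ reduces it to
\[
\frac{d^2\psi_1}{d\chi^2}=\Bigl(\frac{\gamma(\gamma-2)}{4\sin^2\chi}-\frac{\theta^2}4\Bigr)\psi_1 .
\]
In the variable $\cos\chi$ this is a Riemann equation with exponent differences $(\gamma-1)/2$, $(\gamma-1)/2$, $\theta$.

By Kimura's theorem~\cite{Kimura}, a Riemann equation with exponent differences $\mu_1,\mu_2,\mu_3$ has Liouvillian solutions if one of the numbers $\mu_1\pm\mu_2\pm\mu_3$ is an odd integer. Otherwise it has them only in the cases of the Schwarz table, where at least two of the $\mu_j$ are rational. Hence for odd $\theta$ these levels are Liouvillian too.

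Conversely, $\gamma=-\delta\Omega/\sqrt k$ is continuous and unbounded on the interval $k>0$, because $\Omega\ne0$ at its ends. We can therefore choose a level with $\gamma$ irrational and $\gamma\pm\theta\notin\mathbb Z$. On it $q_+\ne0$, and the level is Liouvillian only if $\theta$ is odd.

\begin{thm}\label{thmchap}
Let $A=B=\Gamma=0$, $\kappa\ne0$ and $Q^2\ne4\kappa$. All admissible levels are Liouvillian if and only if
\[
(Q-2b)^2+4\delta^2\kappa=n^2(Q^2-4\kappa)
\]
for an odd integer $n$. In Chaplygin's case this condition is $b^2+\kappa(n^2+\delta^2)=0$. For a body under the gyroscopic forces of~\cite{KS} and the potential $\kappa s^2/2$ it is
\[
\kappa=\frac{(n^2-1)Q^2}{4(n^2+\delta^2)},\qquad n=3,5,7,\dots\quad\Box
\]
\end{thm}

The member $n=1$ of the Chaplygin series expresses the existence of a second linear invariant relation, $by=\kappa(\nu_2+\delta s)$, and we claim no novelty for it. For $b=Q=0$ we have $\theta=\pm i\delta$, in agreement with the branching of solutions found in~\cite{DG}. A similar series of odd integers is known in the nonholonomic Suslov problem~\cite{FMP,BBM}.

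\section*{Conclusions.}

Theorems~\ref{thmheavy}--\ref{thmmult} settle the existence of Liouvillian solutions in all three problems of~\cite{KS}, without any genericity assumption. For $\delta\ne0$, an admissible level is Liouvillian exactly in the following cases:
\begin{enumerate}
\item $AQ=(1+\delta^2)\Gamma$;
\item $Q=0$, $\Gamma\neq0$, $B=2A$ and $\Gamma p=Bh$;
\item $Q\ne0$, the polynomial $F$ has a multiple root, and, after scaling to $Q=2$, conditions~\eqref{term} hold for some $n\ge2$.
\end{enumerate}
The first two cases were found in~\cite{KS}. The third case and the completeness of the list are new, and the third case contains real motions outside the first two for every $n$.

For a quadratic potential we obtained an infinite series of systems integrable by quadratures on the whole invariant manifold. The level-by-level classification in that wider problem is not complete. Theorem~\ref{thmquad} leaves open the values of $\theta$ with denominators $2,3,4,5$, the case $Q^2=4\kappa$, and general levels with a multiple root.

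\end{document}
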